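\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand*{\Ab}{{\mathbb A}}
\newcommand*{\Rb}{{\mathbb R}}
\newcommand*{\Sb}{{\mathbb S}}
\newcommand*{\cA}{{\mathcal A}}
\newcommand*{\cL}{{\mathrm L}}
\newcommand*{\rd}{{\mathrm d}}
\newcommand*{\id}{{\mathrm{id}}}
\DeclareMathOperator{\des}{des}

\begin{document}

\title{A Short Proof of the Chen--Strichartz Formula\\ for L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Ebrahimi-Fard, Patras
and Wiese: the logarithm of the flowmap of a L\'evy-driven It\^o equation is a
Lie series, with explicit coefficients, in the components of the pre-Lie Magnus
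expansions of the governing vector fields. One application of It\^o's product
rule shows that the generating series of the renormalised integrals satisfies
$S(x)S(y)=S(x+y)$ for commuting arguments. Both the coefficients and the
commutators are read off from this law. The vector fields are identified by
applying an exponential to the coordinate functions. We use no Hopf algebra
theory, no theorem on free Lie or pre-Lie algebras, and no earlier case of the
Chen--Strichartz formula. The proof covers arbitrary driving semimartingales,
which may be dependent and may jump together.

\medskip\noindent
\textbf{Keywords} L\'evy processes, flowmap, Chen--Strichartz series,
stochastic exponential, pre-Lie Magnus expansion
\end{abstract}

\section{Introduction}

The subject of this paper is the flowmap $\varphi_t$, which takes $f(Y_0)$ to
$f(Y_t)$, of an It\^o equation in $\Rb^N$,
\begin{equation}\label{eq:sde}
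  Y_t=Y_0+\sum_{i=0}^{\ell}\int_0^t V_i(Y_{s-})\,\rd X^i_s .
\end{equation}
We speak of the \emph{L\'evy case} when $X^0_t=t$, the processes
$X^1,\dots,X^d$ are Wiener processes, $X^{d+1},\dots,X^\ell$ are purely
discontinuous L\'evy martingales, and all of these are independent.
A Chen--Strichartz formula writes the formal series $\log\varphi_t$ explicitly
in commutators of vector fields. For ordinary differential equations such
expansions go back to Magnus \cite{Magnus}, Chen \cite{Chen}, Mielnik \&
Pleba\'nski \cite{MP} and Strichartz \cite{Strichartz}. For Stratonovich
equations see Ben Arous \cite{BenArous}, and for It\^o equations driven by
continuous semimartingales see Ebrahimi-Fard, Malham, Patras \& Wiese
\cite{EMPW}.

The L\'evy case was settled by Ebrahimi-Fard, Patras \& Wiese \cite{EPW}. Their
proof starts from the quasi-shuffle algebra of It\^o integrals \cite{CEMW}. A
structure theorem for cocommutative Hopf algebras supplies primitive generators
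of its dual, and dualising back yields integrals $J_w$ that multiply by
shuffles. The differential operators attached to the new generators are
identified as vector fields through the enveloping algebra of a free pre-Lie
algebra \cite{OG} and a theorem of Chapoton \& Patras \cite{CP}. Finally, the
classical Chen--Strichartz formula is invoked.

Our proof rests on two direct computations. The first shows that the series
$S_t(x)=\sum_wJ_w(t)x_w$, as a function of a family $x$ of non-commuting
arguments, behaves like an exponential:
\[
  S_t(x)\,S_t(y)=S_t(x+y)\qquad\text{if the family $x$ commutes with the
  family $y$.}
\]
With $k$ commuting copies of the same family this gives the power $S_t^k$, whose
term linear in $k$ is the logarithm. With two copies it gives the commutators.
The second computation shows that the exponential of the pre-Lie Magnus
expansion of a vector field $U$ is the shift $y\mapsto y+U(y)$, which is how a
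solution of \eqref{eq:sde} jumps. In summary:
\begin{enumerate}
\item we prove the Chen--Strichartz formula of \cite{EPW}, including its
classical combinatorial part, from It\^o's product rule;
\item we identify its vector fields, using only the equation that defines the
pre-Lie Magnus expansion;
\item we obtain both results for arbitrary semimartingales, without assumptions
on independence, moments or common jumps.
\end{enumerate}

The individual devices have a history. The exponential law is a form of Yor's
product formula for stochastic exponentials \cite{Yor}, and it encodes the
shuffle relations found in \cite{EPW}. The formula for $J_w$ is Hoffman's
exponential \cite{Hoffman}. The count that gives $S_t^k$ is the riffle shuffle
count, see Loday \cite{Loday} and Bayer \& Diaconis \cite{BD}. The passage to
commutators combines an argument going back to Ree \cite{Ree} with an identity
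of von Waldenfels \cite{vW}, see \cite[Chapters 1 and 3]{Reutenauer}. The
relation between the pre-Lie Magnus expansion and the shift goes back to
Agrachev \& Gamkrelidze \cite{AG}. It is known as the backward error analysis of
Euler's method \cite{CEO}, and is mentioned as an interpretation in \cite{EPW}.
Our contribution is the short route through these ideas, and we prove each of
them in the form needed.

Section~\ref{sec:taylor} sets up the flowmap as a series indexed by words. The
two computations are carried out in Sections~\ref{sec:law} and
\ref{sec:fields}. Section~\ref{sec:CS} contains the main theorem and its
specialisation to the L\'evy case, and Section~\ref{sec:end} some closing
comments.

\section{Stochastic Taylor expansion and word encoding}\label{sec:taylor}

From now on $X^0,\dots,X^\ell$ are any real semimartingales starting at $0$, and
the maps $V_i\colon\Rb^N\to\Rb^N$ are smooth. We use the following standard
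facts about real semimartingales $P$ and $Q$, see \cite[Chapter II]{Protter}:
It\^o's product rule $\rd(PQ)=\rd P\,Q_-+P_-\,\rd Q+\rd[P,Q]$ holds; the
covariation $[P,Q]$ has finite variation and jumps $\Delta P\,\Delta Q$; and it
is the sum of its jumps if $P$ or $Q$ has finite variation.

The alphabet $\Ab$ is the set of non-zero multi-indices in
$\{0,1,2,\dots\}^{\ell+1}$, with unit vectors $e_0,\dots,e_\ell$. The
\emph{grade} $g(a)$ of a letter is the sum of its entries, and $h^a$ is the
corresponding monomial in commuting indeterminates $h_0,\dots,h_\ell$. For a
non-empty word $w=a_1\cdots a_n$ we put
\[
  |w|:=n,\qquad \Sigma w:=a_1+\cdots+a_n\in\Ab,\qquad g(w):=g(\Sigma w).
\]
The empty word $\mathbf 1$ has length and grade $0$. There are finitely many
words of each grade. For a family $x=(x_a)_{a\in\Ab}$ in an associative algebra
we write $x_{\mathbf 1}:=1$ and
\[
  x_w:=x_{a_1}\cdots x_{a_n},\qquad
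  x_{[w]_\cL}:=[x_{a_1},[x_{a_2},\dots,[x_{a_{n-1}},x_{a_n}]_\cL\cdots]_\cL]_\cL ,
\]
where $[\cdot,\cdot]_\cL$ is the commutator and $x_{[a]_\cL}=x_a$.

\begin{definition}[Power brackets and It\^o integrals]
For letters we set
\[
  I_{e_i}:=X^i,\qquad I_{e_i+e_j}:=[X^i,X^j],\qquad
  I_a(t):=\sum_{s\le t}(\Delta X_s)^a\quad\text{if }g(a)\ge3 .
\]
For words we set $I_{\mathbf 1}:=1$ and
$I_{wa}(t):=\int_0^tI_w(s-)\,\rd I_a(s)$.
\end{definition}

The sums over jumps converge absolutely, since
$\sum_{s\le t}|\Delta X_s|^2<\infty$. For all letters $a,b$,
\begin{equation}\label{eq:bracket}
  [I_a,I_b]=I_{a+b}.
\end{equation}
If $g(a)=g(b)=1$, this is the definition. Otherwise one of the two processes has
finite variation, and the covariation is the sum of the products
$\Delta I_a\,\Delta I_b=(\Delta X)^{a+b}$.

Define differential operators $D_a$ by the formal Taylor expansion in $h$
\begin{equation}\label{eq:shift}
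  f\bigl(y+U(y)\bigr)=f(y)+\sum_{a\in\Ab}h^aD_af(y),
  \qquad U:=\sum_{i=0}^\ell h_iV_i .
\end{equation}
For a polynomial $f$ the sum is finite, and It\^o's formula for \eqref{eq:sde}
reads $f(Y_t)=f(Y_0)+\sum_a\int_0^tD_af(Y_{s-})\,\rd I_a(s)$. Formal iteration of
this rule produces the stochastic Taylor expansion
\begin{equation}\label{eq:flow}
  \varphi_t=\sum_wI_w(t)\,D_w .
\end{equation}
Here, as in \cite{EPW}, the Chen--Strichartz formula is an identity for this
formal series, and convergence is not part of the statement. To be precise, the
term indexed by $w$ carries a factor $\varepsilon^{g(w)}$, which we do not
write. Thus $\varphi_t$ and $\log\varphi_t$ are power series in $\varepsilon$
whose coefficients are random differential operators. All identities below hold
almost surely, simultaneously for all $t$.

\section{The exponential law}\label{sec:law}

Let $z=(z_a)_{a\in\Ab}$ be non-commuting indeterminates. For $k\ge1$ let $\cA_k$
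be the algebra of real formal series in the monomials
$z_{u_1}\otimes\cdots\otimes z_{u_k}$, multiplied factor by factor and graded by
$g(u_1)+\cdots+g(u_k)$. Its graded components have finite dimension, and
stochastic calculus in $\cA_k$ is done coefficient by coefficient. By a
\emph{graded family} we mean a family $x$ in $\cA_k$ with each $x_a$ homogeneous
of grade $g(a)$.

\begin{definition}[Renormalised integrals]
We set $J_{\mathbf 1}:=1$ and
\begin{equation}\label{eq:J}
  J_w:=\sum_{w=u_1\cdots u_m}
  \frac{I_{(\Sigma u_1)\cdots(\Sigma u_m)}}{|u_1|!\cdots|u_m|!},
\end{equation}
where the sum is over all factorisations of $w$ into non-empty words. For a
graded family $x$ we set
\[
  S_t(x):=\sum_wJ_w(t)\,x_w .
\]
\end{definition}

Define a second graded family $E(x)$ by
\begin{equation}\label{eq:E}
  \exp\Bigl(\sum_ah^ax_a\Bigr)=1+\sum_ah^aE_a(x),
  \qquad\text{that is,}\qquad
  E_a(x)=\sum_{\Sigma u=a}\frac{x_u}{|u|!}.
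\end{equation}
Inserting \eqref{eq:J} into $S_t(x)$ and collecting the terms with the same
It\^o integral gives
\begin{equation}\label{eq:two}
  S_t(x)=\sum_{v=b_1\cdots b_m}I_v(t)\,E_{b_1}(x)\cdots E_{b_m}(x),
\end{equation}
the sum being over all words $v$. By the recursive definition of $I_v$, it
follows that
\begin{equation}\label{eq:linear}
  S_t(x)=1+\sum_a\int_0^tS_{s-}(x)\,E_a(x)\,\rd I_a(s).
\end{equation}
This equation has only one solution, because it expresses each graded component
through those of lower grade.

\begin{lemma}[Exponential law]\label{lem:law}
Let $x$ and $y$ be graded families with $x_ay_b=y_bx_a$ for all $a,b\in\Ab$.
Then $S_t(x)\,S_t(y)=S_t(x+y)$.
\end{lemma}

\begin{proof}
The series $\sum_ah^ax_a$ and $\sum_ah^ay_a$ commute, so the exponential of their
sum is the product of their exponentials. The coefficient of $h^c$ in this
identity is
\[
  E_c(x+y)=E_c(x)+E_c(y)+\sum_{a+b=c}E_a(x)E_b(y).
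\]
Write $P=S(x)$ and $Q=S(y)$, and note that every $E_a(x)$ commutes with $Q_-$.
It\^o's product rule, \eqref{eq:linear} and \eqref{eq:bracket} give
\[
  \rd(PQ)=P_-Q_-\sum_c\Bigl(E_c(x)+E_c(y)+\sum_{a+b=c}E_a(x)E_b(y)\Bigr)\rd I_c
  =P_-Q_-\sum_cE_c(x+y)\,\rd I_c .
\]
As $P_0Q_0=1$, the product $PQ$ solves \eqref{eq:linear} for the family $x+y$.
\end{proof}

\section{The renormalised vector fields}\label{sec:fields}

We identify a map $A\colon\Rb^N\to\Rb^N$ with the vector field
$A\cdot\partial=\sum_jA^j\partial_j$. The pre-Lie product of two such maps is
$A\triangleright A':=(A\cdot\partial)A'$, where $A\cdot\partial$ acts on each
component of $A'$. The \emph{pre-Lie Magnus expansion}
$\Omega=\Omega^\triangleright(U)$ of $U=\sum_ih_iV_i$ is the power series in $h$
without constant term that is determined recursively by
\begin{equation}\label{eq:magnus}
  \Omega=\sum_{n\ge0}\frac{B_n}{n!}\,(\Omega\,\triangleright)^n\,U,
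  \qquad\text{where}\qquad
  \sum_{n\ge0}\frac{B_n}{n!}\,\xi^n=\frac{\xi}{e^\xi-1}.
\end{equation}
Its coefficients are vector fields. The coefficient of $h_i^m$ involves only
$V_i$, and is denoted $\Omega^\triangleright_m(V_i)$.

\begin{definition}[Renormalised operators]
The differential operators $V_a$, $a\in\Ab$, are given by
\begin{equation}\label{eq:V}
  \sum_ah^aV_a:=\log\Bigl(1+\sum_ah^aD_a\Bigr).
\end{equation}
\end{definition}

\begin{theorem}[Renormalised vector fields]\label{thm:fields}
We have $\sum_ah^aV_a=\Omega^\triangleright(U)\cdot\partial$. In particular every
$V_a$ is a vector field, and $V_{me_i}=\Omega^\triangleright_m(V_i)\cdot\partial$.
\end{theorem}

\begin{proof}
Put $L:=\Omega\cdot\partial$. This is a derivation of $C^\infty(\Rb^N)[[h]]$ that
raises the order in $h$, so power series in $L$ are well defined. Acting
componentwise on $\Rb^N$-valued maps, $L$ is the operator
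$\Omega\,\triangleright$, and it sends the identity map $\id$ of $\Rb^N$ to
$\Omega$. Equation \eqref{eq:magnus} says that $\Omega=\frac{L}{e^L-1}U$. Hence
\[
  e^L\,\id=\id+\frac{e^L-1}{L}\,\Omega=\id+U .
\]
By Leibniz's rule $e^L$ preserves products, and it fixes constants. For every
polynomial $f$ we therefore have, by \eqref{eq:shift},
\[
  e^Lf=f(\id+U)=f+\sum_ah^aD_af .
\]
The coefficient of $h^a$ in $e^L$ is a differential operator of finite order, and
such an operator is determined by its action on polynomials. Thus
$e^L=1+\sum_ah^aD_a$, and we take logarithms.
\end{proof}

\section{Chen--Strichartz formula}\label{sec:CS}

For $w=a_1\cdots a_n$ and a permutation $\sigma\in\Sb_n$, let
$\sigma(w):=a_{\sigma(1)}\cdots a_{\sigma(n)}$. A \emph{descent} of $\sigma$ is
an index $j$ with $\sigma(j)>\sigma(j+1)$, and $\des(\sigma)$ is the number of
descents. We set
\[
  c_\sigma:=\frac{(-1)^{\des(\sigma)}}{n}\binom{n-1}{\des(\sigma)}^{-1},
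  \qquad
  V_{\psi(w)}:=\sum_{\sigma\in\Sb_n}\frac{c_\sigma}{n}\,V_{[\sigma(w)]_\cL}.
\]

\begin{theorem}[Chen--Strichartz series]\label{thm:main}
The flowmap satisfies $\varphi_t=\sum_wJ_w(t)V_w$ and
\[
  \log\varphi_t
  =\sum_{w\ne\mathbf 1}J_w(t)\sum_{\sigma\in\Sb_{|w|}}c_\sigma V_{\sigma(w)}
  =\sum_{w\ne\mathbf 1}J_w(t)\,V_{\psi(w)} .
\]
In particular, $\log\varphi_t$ is a Lie series in the vector fields $V_a$ of
Theorem~\ref{thm:fields}.
\end{theorem}

\begin{proof}
Write $S:=S_t(z)\in\cA_1$ and $\Lambda:=\log S$. For $1\le j\le k$ let $z^j$ be
the graded family in $\cA_k$ with
$z^j_a=1\otimes\cdots\otimes z_a\otimes\cdots\otimes1$, where $z_a$ stands in the
$j$th place. These $k$ families commute with one another, so
Lemma~\ref{lem:law} gives
\begin{equation}\label{eq:tensor}
  S^{\otimes k}=S_t(z^1)\cdots S_t(z^k)=\sum_wJ_w(t)\,(z^1+\cdots+z^k)_w .
\end{equation}

\emph{Step 1: the coefficients.}
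Apply to \eqref{eq:tensor} the linear map
$z_{u_1}\otimes\cdots\otimes z_{u_k}\mapsto z_{u_1}\cdots z_{u_k}$. The left side
becomes $S^k$. On the right, a word $w=a_1\cdots a_n$ contributes one term
$z_{a_1}^{p(1)}\cdots z_{a_n}^{p(n)}$ for each map
$p\colon\{1,\dots,n\}\to\{1,\dots,k\}$. This term becomes $z_{\sigma(w)}$, where
$\sigma$ lists the elements of $p^{-1}(1)$ in increasing order, then those of
$p^{-1}(2)$, and so on. A given $\sigma$ arises exactly when
\[
  p(\sigma(1))\le\cdots\le p(\sigma(n)),
  \qquad\text{with strict inequality at each descent of }\sigma .
\]
Let $r=\des(\sigma)$. Subtracting from $p(\sigma(j))$ the number of descents
smaller than $j$ matches these maps $p$ with the weakly increasing sequences of
length $n$ in $\{1,\dots,k-r\}$. Their number is
\[
  N_\sigma(k):=\frac{(k-r)(k-r+1)\cdots(k-r+n-1)}{n!}.
\]
This includes the case $1\le k\le r$, where there are no sequences and one factor
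vanishes. Thus, for all integers $k\ge1$,
\[
  e^{k\Lambda}=S^k=1+\sum_{w\ne\mathbf 1}J_w(t)\sum_{\sigma\in\Sb_{|w|}}
  N_\sigma(k)\,z_{\sigma(w)} .
\]
In each grade both sides are polynomials in $k$, so their linear terms agree. One
factor of $N_\sigma(k)$ is $k$ itself, so its linear coefficient is
$(-1)^r\,r!\,(n-1-r)!/n!=c_\sigma$. Hence
\begin{equation}\label{eq:words}
  \Lambda=\sum_{w\ne\mathbf 1}J_w(t)\sum_{\sigma\in\Sb_{|w|}}
  c_\sigma\,z_{\sigma(w)} .
\end{equation}

\emph{Step 2: the commutators.}
Write $\Lambda=\sum_{w\ne\mathbf 1}\lambda_wz_w$ and take logarithms in
\eqref{eq:tensor} for $k=2$. The factors $S\otimes1$ and $1\otimes S$ commute,
and substituting $z^1+z^2$ for $z$ is a morphism of graded algebras. So
\begin{equation}\label{eq:additive}
  \Lambda\otimes1+1\otimes\Lambda=\sum_{w\ne\mathbf 1}\lambda_w\,(z^1+z^2)_w .
\end{equation}
We apply the linear map
$\theta(z_u\otimes z_v):=(-1)^{|v|}\,|u|\,z_uz_{\tilde v}$, where $\tilde v$ is
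the word $v$ reversed. The left side becomes $\sum_w|w|\lambda_wz_w$. On the
right, let $w=w'a$ with $a$ a letter. Then
\[
  (z^1+z^2)_w=\sum_{(u,v)}\bigl(z_{ua}\otimes z_v+z_u\otimes z_{va}\bigr),
\]
summed over the $2^{|w'|}$ ways of dealing the letters of $w'$, in order, into
two subwords $u$ and $v$. Therefore
\[
  \theta\bigl((z^1+z^2)_w\bigr)
  =\sum_{(u,v)}(-1)^{|v|}\bigl((|u|+1)-|u|\bigr)\,z_uz_az_{\tilde v}
  =z_{[w]_\cL}.
\]
The last equality is the expansion of the nested commutator: each letter of $w'$
goes either to the left of $z_a$, in the original order, or with a minus sign to
its right, in the reverse order. So \eqref{eq:additive} becomes
\[
  \sum_{w\ne\mathbf 1}|w|\,\lambda_wz_w=\sum_{w\ne\mathbf 1}\lambda_wz_{[w]_\cL}.
\]
Dividing the terms of length $n$ by $n$, we see that the linear map
$z_w\mapsto z_{[w]_\cL}/|w|$ fixes $\Lambda$. Applying this map to
\eqref{eq:words} yields
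\begin{equation}\label{eq:lie}
  \Lambda=\sum_{w\ne\mathbf 1}J_w(t)\sum_{\sigma\in\Sb_{|w|}}
  \frac{c_\sigma}{|w|}\,z_{[\sigma(w)]_\cL}.
\end{equation}

\emph{Step 3: substitution.}
The morphism of graded algebras $z_a\mapsto\varepsilon^{g(a)}V_a$ sends $E_a(z)$
to $\varepsilon^{g(a)}D_a$, by \eqref{eq:E} and \eqref{eq:V}. By \eqref{eq:two}
and \eqref{eq:flow} it sends $S$ to $\varphi_t$, and hence $\Lambda$ to
$\log\varphi_t$. The three asserted identities are the images of the definition
of $S$, of \eqref{eq:words} and of \eqref{eq:lie}.
\end{proof}

\begin{corollary}[It\^o Lie series]\label{cor:ito}
With the outer sum running over all non-empty words, and the inner sum over all
non-empty words $u_1,\dots,u_m$ with the indicated sums,
\[
  \log\varphi_t=\sum_{v=b_1\cdots b_m}I_v(t)
  \sum_{\Sigma u_1=b_1,\,\dots,\,\Sigma u_m=b_m}
  \frac{V_{\psi(u_1\cdots u_m)}}{|u_1|!\cdots|u_m|!}.
\]
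\end{corollary}

\begin{proof}
Insert \eqref{eq:J} into Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}[L\'evy case]\label{cor:levy}
In the L\'evy case write $i^{(m)}:=me_i$, and let
\[
  \Ab':=\{0^{(1)}\}\cup\{i^{(1)},i^{(2)}:1\le i\le d\}
  \cup\{i^{(m)}:d<i\le\ell,\ m\ge1\}.
\]
Then Theorem~\ref{thm:main} and Corollary~\ref{cor:ito} hold with all sums
restricted to words over $\Ab'$, and the vector fields in them are
$V_{i^{(m)}}=\Omega_m^\triangleright(V_i)\cdot\partial$.
\end{corollary}

\begin{proof}
Time is continuous and of finite variation, Wiener processes are continuous, and
independent L\'evy processes have zero covariation and no common jumps. So
$I_a=0$ for $a\notin\Ab'$. Moreover, $a\notin\Ab'$ implies $a+b\notin\Ab'$ for
every letter $b$. By \eqref{eq:J}, both $I_w$ and $J_w$ therefore vanish whenever
$w$ has a letter outside $\Ab'$. The last assertion is
Theorem~\ref{thm:fields}.
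\end{proof}

\begin{remark}[Comparison of statements]
Corollary~\ref{cor:levy} comprises both theorems of \cite{EPW}. The alphabet used
there is $\Ab'$, and the elements written there as $\overline a$ and
$\overline a^0$ are our $E_a(z)$ and $z_a$. The operators $V_a$ of that paper are
thus given by \eqref{eq:V}. Its integrals $J_w$, defined through a dual basis,
are the coefficients of the $z_w$ in the right side of \eqref{eq:two} for $x=z$,
so they agree with \eqref{eq:J}. Two details differ from the arXiv text of
\cite{EPW}.
\begin{enumerate}
\item The exponent $-1$ in $c_\sigma$ is missing there. This is a misprint: the
exponent is present in \cite{EMPW}, and omitting it would double
$V_{\psi(w)}$ for $|w|=3$.
\item In Corollary~\ref{cor:ito} the letters of $v$ are first split into words
and then permuted. The corresponding corollary in \cite{EPW} is printed with
these operations in the other order, and the order matters. For
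$v=i^{(2)}j^{(1)}$ with $i\ne j$, the commutator $[V_i,[V_i,V_j]_\cL]_\cL$ has
coefficient $1/12$, whereas permuting first would give $1/8$.
\end{enumerate}
\end{remark}

\section{Concluding remarks}\label{sec:end}

Probability enters the proof of Theorem~\ref{thm:main} only in
Lemma~\ref{lem:law}, through It\^o's product rule and the relation
$[I_a,I_b]=I_{a+b}$. The L\'evy hypotheses serve only to make some terms vanish.
The geometry enters only in Theorem~\ref{thm:fields}, which does not involve the
driving processes.

Equation \eqref{eq:linear} also gives an interpretation of the integrals $J_w$.
For $Z:=\sum_aI_az_a$, formulas \eqref{eq:bracket} and \eqref{eq:E} yield
\[
  \sum_aI_a(t)E_a(z)=Z_t+\tfrac12[Z,Z]_t
  +\sum_{s\le t}\sum_{n\ge3}\frac{(\Delta Z_s)^n}{n!}.
\]
So \eqref{eq:linear} is the It\^o form of the linear Marcus equation driven by
$Z$, and the $J_w$ are the iterated Marcus integrals of the drivers and their
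power brackets. For Marcus signatures and their Lie structure see Friz \& Shekhar
\cite{FS} and Friz, Hager \& Tapia \cite{FHT}. For the link between Marcus's
extension and Hoffman's exponential see Bruned, Curry \& Ebrahimi-Fard
\cite{BCE}. None of this theory was needed above.

\begin{thebibliography}{99}\small

\bibitem{AG} A.~A. Agrachev, R.~V. Gamkrelidze, Chronological algebras and
nonstationary vector fields, \emph{J. Soviet Math.} 17 (1981), 1650--1675.

\bibitem{BD} D. Bayer, P. Diaconis, Trailing the dovetail shuffle to its lair,
\emph{Ann. Appl. Probab.} 2 (1992), 294--313.

\bibitem{BenArous} G. Ben Arous, Flots et s\'eries de Taylor stochastiques,
\emph{Probab. Theory Related Fields} 81 (1989), 29--77.

\bibitem{BCE} Y. Bruned, C. Curry, K. Ebrahimi-Fard, Quasi-shuffle algebras and
renormalisation of rough differential equations, arXiv:1801.02964.

\bibitem{CP} F. Chapoton, F. Patras, Enveloping algebras of preLie algebras,
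Solomon idempotents and the Magnus formula, \emph{Internat. J. Algebra Comput.}
23 (2013), 853--861.

\bibitem{Chen} K.-T. Chen, Integration of paths, geometric invariants and a
generalized Baker--Hausdorff formula, \emph{Ann. of Math.} 65 (1957), 163--178.

\bibitem{CEMW} C. Curry, K. Ebrahimi-Fard, S.~J.~A. Malham, A. Wiese, L\'evy
processes and quasi-shuffle algebras, \emph{Stochastics} 86 (2014), 632--642.

\bibitem{CEO} C. Curry, K. Ebrahimi-Fard, B. Owren, The Magnus expansion and
post-Lie algebras, arXiv:1808.04156.

\bibitem{EMPW} K. Ebrahimi-Fard, S.~J.~A. Malham, F. Patras, A. Wiese, The
exponential Lie series for continuous semimartingales, \emph{Proc. R. Soc. A} 471
(2015), 20150429; arXiv:1506.07686.

\bibitem{EPW} K. Ebrahimi-Fard, F. Patras, A. Wiese, The exponential Lie series
and a Chen--Strichartz formula for L\'evy processes, arXiv:2411.06827.

\bibitem{FHT} P.~K. Friz, P.~P. Hager, N. Tapia, Unified signature cumulants and
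generalized Magnus expansions, \emph{Forum Math. Sigma} 10 (2022), e42.

\bibitem{FS} P.~K. Friz, A. Shekhar, General rough integration, L\'evy rough
paths and a L\'evy--Kintchine-type formula, \emph{Ann. Probab.} 45 (2017),
2707--2765.

\bibitem{Hoffman} M.~E. Hoffman, Quasi-shuffle products, \emph{J. Algebraic
Combin.} 11 (2000), 49--68.

\bibitem{Loday} J.-L. Loday, Op\'erations sur l'homologie cyclique des
alg\`ebres commutatives, \emph{Invent. Math.} 96 (1989), 205--230.

\bibitem{Magnus} W. Magnus, On the exponential solution of differential equations
for a linear operator, \emph{Comm. Pure Appl. Math.} 7 (1954), 649--673.

\bibitem{MP} B. Mielnik, J. Pleba\'nski, Combinatorial approach to
Baker--Campbell--Hausdorff exponents, \emph{Ann. Inst. H. Poincar\'e A} 12
(1970), 215--254.

\bibitem{OG} J.-M. Oudom, D. Guin, On the Lie enveloping algebra of a pre-Lie
algebra, \emph{J. K-Theory} 2 (2008), 147--167.

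\bibitem{Protter} P.~E. Protter, \emph{Stochastic Integration and Differential
Equations}, 2nd ed., Springer, 2005.

\bibitem{Ree} R. Ree, Lie elements and an algebra associated with shuffles,
\emph{Ann. of Math.} 68 (1958), 210--220.

\bibitem{Reutenauer} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University
Press, 1993.

\bibitem{Strichartz} R.~S. Strichartz, The Campbell--Baker--Hausdorff--Dynkin
formula and solutions of differential equations, \emph{J. Funct. Anal.} 72
(1987), 320--345.

\bibitem{vW} W. von Waldenfels, Zur Charakterisierung Liescher Elemente in freien
Algebren, \emph{Arch. Math.} 17 (1966), 44--48.

\bibitem{Yor} M. Yor, Sur les int\'egrales stochastiques optionnelles et une
suite remarquable de formules exponentielles, \emph{S\'eminaire de
Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976, 481--500.

\end{thebibliography}

\end{document}
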